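\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ula}{\underline{\lambda}}
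\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Torus fixed points of affine Schubert varieties of non-simply-laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple group of type $B$, $C$, $F_4$ or $G_2$. The duality of Zhu and Besson--Hong between level one Demazure modules and torus fixed point subschemes of affine Schubert varieties fails for $G$. We prove that it holds once the Schubert variety is replaced by its scheme-theoretic intersection with the affine Grassmannian of the long root subgroup. We also determine this intersection, which is usually not reduced. It follows that the torus fixed point subschemes are flat in Beilinson--Drinfeld families, and that their length at every fixed point is given by an explicit product formula.
\end{abstract}
\maketitle

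\section{Introduction}

Let $G$ be a simple algebraic group of adjoint type over $\C$ with a maximal torus $T$, and let $\cL$ be the level one line bundle on the affine Grassmannian $\Gr_G$. A dominant coweight $\lambda$ determines an affine Schubert variety $X^\lambda\subset \Gr_G$, and $H^0(X^\lambda,\cL)^\vee$ is a level one affine Demazure module. The fixed point subscheme $(X^\lambda)^T$ is finite. Its points $e_\mu$ are indexed by coweights, and its nilpotents reflect the singularities of $X^\lambda$.

Zhu \cite{Zh1} proved that the restriction map
\begin{equation}\label{eq_zhu}
H^0(X^\lambda,\cL)\longrightarrow H^0((X^\lambda)^T,\cL)
\end{equation}
is an isomorphism in types $A$ and $D$, and for many $\lambda$ in type $E$. Besson--Hong \cite{BH} completed type $E_6$. They also proved the analogous duality for every special parahoric group scheme of twisted type that has a level one line bundle, and deduced the smooth loci of twisted Schubert varieties; see also \cite{PZ}. The local rings of $(X^\lambda)^T$ form one side of Hikita's conjecture, which is studied in \cite{KTWWY,DK,OA} for quivers, and so for simply-laced groups.

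These results leave out the constant group schemes of types $B$, $C$, $F_4$ and $G_2$. They are special parahoric and have a level one line bundle, but Zhu observed that \eqref{eq_zhu} cannot always be bijective for them. In the smallest case in type $G_2$, the two sides have dimensions $15$ and $9$. Apart from small cases, such as the minimal nilpotent orbit (see \cite{CHY}), we know of no earlier computation of the length of $(X^\lambda)^T$ in these types.

In this paper we prove a duality theorem for these groups. From now on $G$ is not simply-laced. Let $H\subset G$ be the subgroup generated by $T$ and the long root subgroups, let $\fh$ be its Lie algebra, and let $Z$ be its center, a finite group. Consider the scheme
\[
Y^\lambda:=X^\lambda\cap \Gr_H=(X^\lambda)^Z .
\]

\begin{theorem}\label{thm_duality}
For every dominant coweight $\lambda$, the restriction map
\[
H^0(Y^\lambda,\cL)\longrightarrow H^0((X^\lambda)^T,\cL)
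\]
is an isomorphism.
\end{theorem}

For a simply-laced group the same definitions give $Y^\lambda=X^\lambda$, so this is a direct extension of \eqref{eq_zhu}. No larger fixed point subscheme can replace $Y^\lambda$ for all $\lambda$, see Remark \ref{rmk_optimal}.

By Theorem \ref{thm_duality}, the space $E(\lambda):=H^0((X^\lambda)^T,\cL)^\vee$ is an $\fh[t]$-module. Let $\iota$ be the map from coweights to weights given by the invariant form for which long roots have square length $2$.

\begin{theorem}\label{thm_product}
\mbox{}
\begin{enumerate}
\item For any dominant coweights $\lambda_1,\dots,\lambda_N$, the $T$-fixed and the $Z$-fixed point subschemes of the associated Beilinson--Drinfeld Schubert variety are flat over $\A^N$.
\item If $\lambda=\sum_i m_i\check\omega_i$, then $E(\lambda)\simeq\bigotimes_i E(\check\omega_i)^{\otimes m_i}$ as $\fh$-modules. The length of $(X^\lambda)^T$ at $e_\mu$ is the multiplicity of the weight $\iota(\mu)$ in this tensor product.
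\item The characters of the $E(\check\omega_i)$ are given by Proposition \ref{prop_fund}. In the Bourbaki labelling, their dimensions are as follows.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l}
G & \dim E(\check\omega_i)\\ \hline
B_\ell & \sum_{j\ge 0}\binom{2\ell}{i-2j}\\
C_\ell & \sum_{j=0}^{i}3^j\binom{\ell}{j}\ \text{ for } i<\ell,\qquad 2^\ell\ \text{ for } i=\ell\\
F_4 & 29,\ 512,\ 7561,\ 134\\
G_2 & 45,\ 9
\end{array}
\]
\end{theorem}

Although $H$ is simply-laced, these theorems do not follow from Zhu's theorem for $H$ alone, because $Y^\lambda$ is rarely reduced (Corollary \ref{cor_reduced}). Most of our work goes into its scheme structure. The short simple roots span a root system of type $A$. In Section \ref{sect_Phi} we attach to it an explicit finite scheme $\Phi^\lambda$ of tuples of polynomials, with a map $\tau:\Phi^\lambda\to\Gr_T$.

\begin{theorem}\label{thm_structure}
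For every dominant coweight $\lambda$, the scheme $Y^\lambda$ is the smallest $H[[t]]$-stable closed subscheme of $\Gr_H$ through which $\tau$ factors.
\end{theorem}

To prove Theorem \ref{thm_structure}, we compare subschemes of a loop group by the pole orders of functions of a loop and of its derivatives. Pole orders of matrix coefficients were used by Finkelberg--Mirkovi\'c \cite{FM} to describe Schubert varieties, but by \cite{BHY} they do not always give the reduced structure. We extend functions from the jet group of $H$ to that of $G$ without increasing their poles, by induction on a leading term in the sense of Popov \cite{Po}. The main inputs are the Peter--Weyl theorem of Feigin--Khoroshkin--Makedonskyi \cite{FKM} and a dimension formula of Brundan \cite{Br} and Brundan--Ostrik \cite{BO}. The way we pass between global Weyl modules and differential polynomials is in the spirit of \cite{DF}.

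This argument, given in Section \ref{sect_large}, applies when $\lambda$ is far from the walls. In Section \ref{sect_duality} we reach all $\lambda$ by the degeneration of $X^\lambda\times X^\kappa$ to $X^{\lambda+\kappa}$ used in \cite{Zh1}, and then deduce Theorems \ref{thm_duality} and \ref{thm_product}.

We use the isomorphism \eqref{eq_zhu} only in types $A$ and $D$, and we do not discuss $E_7$ or $E_8$. Nor do we determine the fixed point subschemes in the absolutely special case of type $A_{2\ell}^{(2)}$, which is excluded in \cite{BH}. Remark \ref{rmk_unitary} shows that flatness fails there.

\section{Main definitions}

All schemes are over $\C$. Intersections, images and fixed points are scheme-theoretic.

\subsection{The long root subgroup}
Let $\fg$ and $\ft$ be the Lie algebras of $G$ and $T$, and let $W$ be the Weyl group. We number the simple roots $\alpha_1,\dots,\alpha_\ell$ along the Dynkin diagram so that $\alpha_1,\dots,\alpha_{n-1}$ are short and $\alpha_n,\dots,\alpha_\ell$ are long. This is the Bourbaki labelling for $C_\ell$ and $G_2$, and its reverse for $B_\ell$ and $F_4$. Let $\omega_i$ and $\check\omega_i$ be the fundamental weights and coweights, and let $r$ be the ratio of the square lengths of long and short roots.
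\[
\begin{array}{c|cccc}
G & B_\ell & C_\ell & F_4 & G_2\\ \hline
H & D_\ell & (A_1)^\ell & D_4 & A_2\\
(n,r) & (2,2) & (\ell,2) & (3,2) & (2,3)
\end{array}
\]
The simple roots of $H$ are
\[
\beta_j=\alpha_n+r(\alpha_j+\dots+\alpha_{n-1})\quad (j\le n),\qquad \beta_j=\alpha_j\quad (j>n).
\]
For $j\le n$ we have $\check\beta_j=\check\alpha_j+\dots+\check\alpha_n$, so $G$ and $H$ have the same coroot lattice. Let $\varpi_j$ and $\check\varpi_j$ be the fundamental weights and coweights of $H$. Put $[n]=\{1,\dots,n\}$, and $\varpi_S=\sum_{j\in S}\varpi_j$ for $S\subset[n]$. Then
\[
\omega_k=\varpi_{[k]}\quad(k\le n),\qquad \omega_k=\varpi_k\quad (k>n),\qquad \alpha_i=\varpi_i-\varpi_{i+1}\quad(i<n).
\]
The short simple reflections generate a symmetric group $\fS_n\subset W$. It permutes $\beta_1,\dots,\beta_n$ and fixes the other $\beta_j$. Put
\[
\Gamma=\bigcup_{k}\fS_n\omega_k=\{\varpi_S\mid \emptyset\ne S\subset[n]\}\cup\{\varpi_j\mid j>n\}.
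\]
The \emph{height} of a weight is its pairing with $\sum_j\check\varpi_j=\sum_{k\ge n}\check\omega_k$. It is $\fS_n$-invariant and lies in $\frac12\mathbb{Z}$.

\begin{lemma}\label{lem_roots}
Let $\Omega$ be a $W$-stable set of weights, all $\le\omega_k$ in the dominance order of $G$. If $\mu\in\Omega\setminus\{\omega_k\}$ is congruent to $\omega_k$ modulo the root lattice of $H$, then $\mu$ has smaller height than $\omega_k$.
\end{lemma}
\begin{proof}
Otherwise $\omega_k-\mu$ is a sum of short simple roots. These span a root system of type $A_{n-1}$, for which $\omega_k$ is minuscule or zero. Since all $\fS_n$-conjugates of $\mu$ are $\le\omega_k$, we get $\mu\in\fS_n\omega_k$. So $k<n$ and $\mu=\varpi_S$ with $|S|=k$ and $S\ne[k]$. If $i$ is the least element of $[k]\setminus S$, then $\alpha_i$ has coefficient $1$ in $\omega_k-\mu$. But its coefficient in every root of $H$ is divisible by $r$.
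\end{proof}

\subsection{Affine Schubert varieties}
For a connected reductive group $K$ we put $LK(R)=K(R((t)))$, $L^+K(R)=K(R[[t]])$ and $\Gr_K=LK/L^+K$. For a coweight $\mu$, let $e_\mu\in\Gr_K$ be the image of $t^{-\mu}$, and let $X_K^\mu$ be the reduced closure of $L^+K\cdot e_\mu$. Since $-1\in W$, the sign does not affect $X^\lambda=X^\lambda_G$. With this sign, $\ft$ acts on the fiber of $\cL^\vee$ at $e_\mu$ by $\iota(\mu)$. The restriction of $\cL$ to $\Gr_H$ has level one on each simple factor of $H$, because the roots of $H$ are long.

The next lemma is proved as in \cite[Proposition 3.4]{HR} and \cite[Theorem 4.2]{BH}. It holds equally for the simply-connected cover of $G$.

\begin{lemma}\label{lem_fixed}
Let $T'\subset T$ be a closed subgroup, and let $K$ be the identity component of its centralizer in $G$. Then $(\Gr_G)^{T'}=\Gr_K$. In particular $(\Gr_G)^T=\Gr_T$ and $(\Gr_G)^Z=\Gr_H$.
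\end{lemma}
\begin{proof}
The closed sub-ind-scheme $\Gr_K$ is clearly fixed. Let $L^{--}G(R)$ be the kernel of $G(R[t^{-1}])\to G(R)$. The translates $t^\mu L^{--}G\cdot e_0\simeq L^{--}G$ form an open cover of $\Gr_G$, and $T'$ acts on each by conjugation. A fixed $R$-point is a map from $\Spec R[t^{-1}]$ to the centralizer of $T'$ which is trivial at $t^{-1}=0$, so it lands in $K$. For $T'=Z$ we have $K=H$, as no short root lies in the root lattice of $H$.
\end{proof}

\begin{theorem}[{\cite[Proposition 2.1.1, Theorem 0.2.2]{Zh1}}]\label{thm_Zhu}
Let $K$ be semisimple and let $\mu$ be a dominant coweight. The restriction $H^0(X_K^\mu,\cL)\to H^0((X_K^\mu)^T,\cL)$ of level one sections to the fixed points of the maximal torus is surjective. It is bijective if all simple factors of $K$ are of type $A$ or $D$.
\end{theorem}

Zhu treats simple groups, and products follow by the K\"unneth formula. The proof of surjectivity uses only the irreducibility of Fock modules, and it applies in all types.

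\subsection{Beilinson--Drinfeld Schubert varieties}\label{sect_BD}
Let $K$ be semisimple of adjoint type, and let $\ula=(\lambda_1,\dots,\lambda_N)$ be dominant coweights. The Beilinson--Drinfeld Grassmannian over $\A^N=\Spec\C[z_1,\dots,z_N]$ has a section $\prod_j(t-z_j)^{-\lambda_j}$. Let $\cX_K^{\ula}$ be the closure of its orbit under the global arc group. We use the following facts.
\begin{enumerate}
\item $\cX_K^{\ula}$ is flat and projective over $\A^N$. Its fiber over $z$ is $\prod_{x\in\C}X_K^{\lambda(x)}$, where $\lambda(x)=\sum_{z_j=x}\lambda_j$. Its restriction to a diagonal is the family for the tuple obtained by adding the corresponding coweights. Where the $z_j$ are distinct, it is $K$-equivariantly a constant family.
\item It carries a relatively ample line bundle, again denoted by $\cL$, which is linearized for the simply-connected cover of $K$. On each fiber, $\cL$ is the exterior product of the level one bundles and has no higher cohomology.
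\end{enumerate}
See \cite[1.1.9, Proposition 1.2.4]{Zh1}, \cite[Proposition 3.1.14]{Zh2} and \cite{DFF}, and \cite[Theorem 8.2.2]{Ku} for the vanishing. We write $\cX^{\ula}=\cX_G^{\ula}$.

\subsection{The scheme $\Phi^\lambda$}\label{sect_Phi}
For a dominant coweight $\lambda=\sum_im_i\check\omega_i$ of $G$ and $k\le n$, put
\[
d_k(\lambda)=\langle\lambda,k\omega_1-\omega_k\rangle=\sum_{i<k}(k-i)m_i .
\]
For a tuple $\ula$, put $Q_k=\prod_j(t-z_j)^{d_k(\lambda_j)}$. We abbreviate $a_S=\prod_{i\in S}a_i$. Let $\Phi^{\ula}$ be the scheme whose $R$-points consist of $z\in R^N$ and monic polynomials $a_1,\dots,a_n\in R[t]$ such that
\[
a_{[n]}=Q_n,\qquad Q_{|S|}\ \text{ divides }\ a_S\ \text{ for all nonempty } S\subset[n].
\]
It is closed in the scheme of factorizations of $Q_n$, so it is finite over $\A^N$. The formula
\[
\tau(a)=\prod_j(t-z_j)^{-\lambda_j}\cdot\prod_{k<n}\check\alpha_k\big(a_{[k]}/Q_k\big)
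\]
defines a map $\tau$ from $\Phi^{\ula}$ to the Beilinson--Drinfeld Grassmannian of $T$.

For a single coweight $\lambda$, we write $\Phi^\lambda$ for the fiber at $z=0$. On $\Phi^\lambda$ one computes $\alpha_i(\tau(a))=a_i/a_{i+1}$ for $i<n$, and
\begin{equation}\label{eq_beta}
\beta_j(\tau(a))^{-1}=t^{m_n}\big(a_{[n]\setminus\{j\}}/t^{d_{n-1}(\lambda)}\big)^r\quad(j\le n),\qquad
\beta_j(\tau(a))^{-1}=t^{m_j}\quad(j>n).
\end{equation}
In particular, every $\beta_j(\tau(a))^{-1}$ is a monic polynomial.

Fix the degrees $\mu_i$ of the $a_i$. The corresponding part of $\Phi^\lambda$ is defined in a ring of partially symmetric polynomials by the vanishing of the elementary symmetric functions of degree $>\sum_{i\in S}\mu_i-d_{|S|}(\lambda)$ in the roots of $a_S$. This is the algebra of \cite{Br}, \cite[\S1]{BO} for the composition $(\mu_i)$ and the partition with $m_k$ columns of height $n-k$, for $k<n$. It is proved there that its dimension is the number of fillings of this partition, with content $(\mu_i)$, which increase strictly down the columns. Summing over the contents gives
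\begin{equation}\label{eq_BO}
\operatorname{length}\Phi^\lambda=\prod_{k<n}\binom nk^{m_k}.
\end{equation}

\begin{lemma}\label{lem_Phi}
The scheme $\Phi^{\ula}$ is flat over $\A^N$, and $\tau$ maps it into $\cX^{\ula}$. The scheme $\Phi^{\check\omega_k}$ is reduced, and its image consists of the points $e_\nu$ with $\nu\in\fS_n\check\omega_k$.
\end{lemma}
\begin{proof}
By Hensel's lemma, the fiber of $\Phi^{\ula}$ over $z$ is $\prod_x\Phi^{\lambda(x)}$, compatibly with $\tau$. By \eqref{eq_BO} its length is independent of $z$, which proves flatness.

If $k\ge n$, then $\Phi^{\check\omega_k}$ is a reduced point, with image $e_{\check\omega_k}$. If $k<n$, it has length $\binom nk$ and contains the $\binom nk$ points at which $k$ of the $a_i$ are $1$ and the others are $t$. So it is reduced, and \eqref{eq_beta} gives the images of these points.

Suppose that all $\lambda_j$ are fundamental. Where the $z_j$ are distinct, $\Phi^{\ula}$ is then reduced and maps into $\cX^{\ula}$. By flatness, all of $\Phi^{\ula}$ does. The general case follows by restriction to a diagonal.
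\end{proof}

Let $Y_\circ^\lambda$ be the image of $L^+H\times\Phi^\lambda\to\Gr_H$, $(h,a)\mapsto h\tau(a)$. By Lemma \ref{lem_Phi} we have $Y^\lambda_\circ\subset Y^\lambda$. Theorem \ref{thm_structure} asserts that equality holds.

Let $\cQ^\lambda$ be the scheme of tuples $(x_1,\dots,x_\ell)\in R[[t]]^\ell$ such that $t^{d_{|S|}(\lambda)}$ divides $x_S$ for all nonempty $S\subset[n]$.

\begin{lemma}\label{lem_dense}
Pullback of functions along the following map is injective:
\[
(L^+\mathbb{G}_m)^\ell\times\Phi^\lambda\to\cQ^\lambda,\qquad (b,a)\mapsto ba:=(b_1a_1,\dots,b_na_n,b_{n+1},\dots,b_\ell).
\]
\end{lemma}
\begin{proof}
Let $f$ pull back to zero. The constant terms of the $b_i$ are non-zero-divisors on $(L^+\A^1)^\ell\times\Phi^\lambda$, so $f(ba)=0$ for arbitrary power series $b_i$.

Write $d_k=d_k(\lambda)$. For $e\ge0$, take $\ula=(\lambda,\check\omega_{n-1},\dots,\check\omega_{n-1})$ with $e$ copies of $\check\omega_{n-1}$. Let $\Psi_e\to\A^e$ be the restriction of $\Phi^{\ula}$ to the locus where the point carrying $\lambda$ is $0$. Here $Q_k=t^{d_k}$ for $k<n$, and $Q_n=t^{d_n}\prod_{j=1}^e(t-z_j)$. Where the $z_j$ are nonzero and distinct, a point of $\Psi_e$ is obtained from a point of $\Phi^\lambda$ by distributing the factors $t-z_j$ among the $a_i$. So $f(ba)=0$ over this open set. Since $\Psi_e$ is flat over $\A^e$, we get $f(ba)=0$ on all of $(L^+\A^1)^\ell\times\Psi_e$.

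Choose $m\ge d_n$ such that $f(x)$ depends only on $x$ modulo $t^m$. Given $x\in\cQ^\lambda(R)$ and $i\le n$, let $a_i$ be the monic polynomial of degree $m$ congruent to $x_i$ modulo $t^m$. Then $t^{d_{|S|}}$ divides $a_S$ for all $S$. The monic polynomial $a_{[n]}/t^{d_n}$ splits over a faithfully flat extension of $R$, over which $a$ becomes a point of some $\Psi_e$. Therefore $f(x)=0$.
\end{proof}

\section{The scheme $Y^\lambda$ for large $\lambda$}\label{sect_large}

In this section we prove the following case of Theorem \ref{thm_structure}.

\begin{proposition}\label{prop_large}
There is a constant $c_0$ such that $Y_\circ^\lambda=Y^\lambda$ whenever $\lambda$ lies in the coroot lattice and $\langle\lambda,\alpha_i\rangle\ge c_0$ for all $i$.
\end{proposition}

Throughout the section $\lambda$ is in the coroot lattice, and $G$, $H$, $T$, $Z$ are replaced by their preimages in the simply-connected cover of $G$. Then $H$ is also simply-connected, and $X^\lambda$, $Y^\lambda$, $Y_\circ^\lambda$ are unchanged. Their preimages $\widetilde X\subset LG$ and $\widetilde Y_\circ\subset\widetilde Y\subset LH$ are affine schemes, closed in the loop groups. For $\gamma\in\fS_n\omega_k$ we put $c(\gamma)=\langle\lambda,\omega_k\rangle$.

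\subsection{Differential functions on loop groups}
Let $K$ be one of $G,H,T$, with Lie algebra $\fk$. Let $JK(R)=K(R[[u]])$ be a second copy of the arc group. The ring $\cO(JK)$ has a canonical derivation $\partial$: for $x\in\cO(K)$, the function $\partial^kx$ sends $g$ to the $k$-th derivative of $x(g(u))$ at $u=0$. Put
\[
\cD_K=\cO(JK)[t,t^{-1}],\qquad \partial t=1 .
\]
For $\phi\in\cD_K$ and $g\in LK(R)$, let $\phi[g]\in R((t))$ be the value of $\phi$ on the Taylor expansion $g(t+u)$. The map $\phi\mapsto\phi[g]$ is a $\C[t]$-algebra homomorphism which takes $\partial$ to $d/dt$.

Given a scheme $\cS$ with a map to $LK$, we say that $\phi$ is \emph{regular on} $\cS$ if $\phi[g]\in R[[t]]$ for all $R$ and all $g\in\cS(R)$. Such $\phi$ form a $\partial$-stable $\C[t]$-subalgebra $\cD_K(\cS)$.

\begin{lemma}\label{lem_diff}
Let $\cS'\subset\cS$ be affine schemes which are closed in $LK$.
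\begin{enumerate}
\item If $\cD_K(\cS')=\cD_K(\cS)$, then $\cS'=\cS$.
\item If $\cS$ is stable under left and right multiplication by $L^+K$, then $\cD_K(\cS)$ is stable under left and right translation by $JK(\C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose generators $x_i$ of $\cO(K)$ and an integer $c$ such that all $t^cx_i$ are regular on $\cS$. Any $f\in\cO(\cS)$ is a polynomial in the Laurent coefficients of the $x_i$. Hence $f(g)=\phi[g]|_{t=0}$ for a polynomial $\phi$ in the elements $\partial^k(t^cx_i)$. If $f$ vanishes on $\cS'$, then $t^{-1}\phi$ is regular on $\cS'$. So it is regular on $\cS$, and $f=0$.

(2) Let $y\in\fk$, $p\in\C[t]$ and $g\in\cS(R)$. Then $(1+\epsilon\, y\otimes p)g$ is a point of $\cS$ over $R[\epsilon]/\epsilon^2$. Taking the coefficient of $\epsilon$ shows that $\cD_K(\cS)$ is stable under differentiation along $y\otimes p(t+u)$. It is a $\C[t]$-module and $u^k=((t+u)-t)^k$, so it is stable under $\fk[u]$. Since $JK$ is connected and acts rationally, it is stable under $JK(\C)$. The other side is treated in the same way.
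\end{proof}

\subsection{Weyl modules and leading terms}
Let $K$ be $G$ or $H$, with opposite maximal unipotent subgroups $U^\pm$, and let $\nu$ be a dominant weight of $K$. The global Weyl module $\W(\nu)$ is the universal $\fk$-integrable $\fk[u]$-module generated by a vector $w$ of weight $\nu$ killed by $\mathrm{Lie}(U^+)[u]$. Let $A_\nu$ be the quotient of $U(\ft[u])$ by the annihilator of $w$. It acts on $\W(\nu)$ by endomorphisms. The quotient of $\W(\nu)$ by the augmentation ideal of $A_\nu$ is the local Weyl module $W_K(\nu)$. We need the following results of \cite{CFK,FL2,Na}, which are collected in \cite[\S1.5]{FKM}.
\begin{itemize}
\item[(W1)] $\W(\nu)$ is free of finite rank over $A_\nu$, and $\dim W_K(\nu+\nu')=\dim W_K(\nu)\dim W_K(\nu')$.
\item[(W2)] If $\nu=\gamma_1+\dots+\gamma_N$ with all $\gamma_j$ fundamental, then $h\otimes u^s\mapsto\sum_j\gamma_j(h)z_j^s$ embeds $A_\nu$ in $\C[z_1,\dots,z_N]$.
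\item[(W3)] Let $v$ be an extremal vector of weight $\nu$ in an integrable irreducible highest weight module of level one. The Demazure module $U(\fk[u])v$ is a quotient of $W_K(\nu)$. If $K$ is simply-laced, it equals $W_K(\nu)$.
\end{itemize}

\begin{lemma}\label{lem_Weyl}
For a dominant weight $\nu$ of $G$, the natural map $W_H(\nu)\to W_G(\nu)$ is injective.
\end{lemma}
\begin{proof}
Every level one weight is conjugate to a dominant one under the affine Weyl group, so there is a vector $v$ as in (W3) for $G$. The affine Weyl group of $H$ moves $v$ to an extremal vector whose weight is dominant for the affine algebra $\hat\fh$. Being extremal, this vector is killed by the simple root vectors of $\hat\fh$. So it generates an irreducible level one $\hat\fh$-module in which $v$ is extremal. By (W3) for $H$, the composite $W_H(\nu)\to W_G(\nu)\to U(\fg[u])v$ is injective.
\end{proof}

Let $\W(\nu)^o$ and $W_K(\nu)^o$ be the corresponding right modules, whose generator $w^o$ is killed by $\mathrm{Lie}(U^-)[u]$. Put
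\[
\M_\nu=\W(\nu)\otimes_{A_\nu}\W(\nu)^o,\qquad M_\nu=W_K(\nu)\otimes W_K(\nu)^o .
\]
We add a superscript $K$ when necessary, and we write $\vee$ for graded duals. We view $\xi\in\M_\nu^\vee$ as the function $(g,g')\mapsto\xi(gw\otimes w^og')$ on $JK\times JK$. By the universal property of $\W(\nu)$, this identifies $\M_\nu^\vee$ with the space of $f\in\cO(JK\times JK)$ such that
\begin{equation}\label{eq_symbol}
f(gx,x'g')=f(g,g'),\qquad f(gb,g')=f(g,bg'),\qquad f(gs,g')=\nu(s)f(g,g')
\end{equation}
for all $x\in JU^+$, $x'\in JU^-$, $b\in JT$ and $s\in T$. The subspace $M_\nu^\vee$ is cut out by the condition $f(gb,g')=\nu(b(0))f(g,g')$. In the same way $A_\nu^\vee\subset\cO(JT)$.

For $\phi\in\cD_K$, define $\phi_\mu\in\cO(JK\times JK)[t^{\pm1}]$ by
\[
\phi(gsg')=\sum_\mu\mu(s)\,\phi_\mu(g,g')\qquad(g,g'\in JK,\ s\in T).
\]
The \emph{support} of $\phi$ is the set of $\mu$ with $\phi_\mu\ne0$. It is finite, stable under the Weyl group of $K$, and unchanged when $\phi$ is translated. We have
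\begin{equation}\label{eq_mult}
(\partial\phi)_\mu=\partial(\phi_\mu),\qquad(\phi\psi)_\mu=\sum_{\mu'+\mu''=\mu}\phi_{\mu'}\psi_{\mu''}.
\end{equation}
If $\nu$ is maximal in the support for the dominance order of $K$, then
\begin{equation}\label{eq_leading}
\phi_\nu\in\M_\nu^\vee[t^{\pm1}].
\end{equation}
To see this we may assume that $\phi\in\cO(JK)$. Write $\phi(g)=\langle\xi,gv\rangle$, where $v$ generates a finite-dimensional $JK$-module $V$ and $\xi$ generates $V^\vee$. Then $\phi_\mu(g,g')=\langle\xi,g\,p_\mu\,g'v\rangle$, where $p_\mu$ is the projection onto the $\mu$-weight space, and the support is the set of weights of $V$. By maximality $xp_\nu=p_\nu=p_\nu x'$, which gives \eqref{eq_symbol}.

\begin{lemma}\label{lem_PW}
Let $\nu$ be a dominant weight of $G$ and let $f\in(\M^G_\nu)^\vee$. There is $\phi\in\cO(JG)$ with $\phi_\nu=f$ whose support consists of weights $\le\nu$.
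\end{lemma}
\begin{proof}
List the dominant weights as $\nu_0,\nu_1,\dots$, compatibly with the dominance order and starting with those $\le\nu$. Let $F_i\subset\cO(JG)$ be the space of functions with support in $W\{\nu_0,\dots,\nu_i\}$. By \eqref{eq_leading}, the map $\phi\mapsto\phi_{\nu_i}$ embeds $F_i/F_{i-1}$ in $\M_{\nu_i}^\vee$.

The Peter--Weyl theorem \cite[Theorem A]{FKM} states that the dual of $\cO(JG)$ has a filtration with associated graded $\bigoplus_i\M_{\nu_i}$. So $\cO(JG)$ and $\bigoplus_i\M_{\nu_i}^\vee$ have the same graded $G\times G$-character. In each degree the multiplicities are finite. Hence all the embeddings are bijective.
\end{proof}

\subsection{Regular functions obtained from $G$}
The next lemma is the only place where $\lambda$ needs to be large.

\begin{lemma}\label{lem_lift}
There is a constant $c_0$ with the following property. Suppose that $\langle\lambda,\alpha_i\rangle\ge c_0$ for all $i$. Then for all $\gamma\in\Gamma$ and $f\in(M^H_\gamma)^\vee$ there is $\psi\in\cD_H(\widetilde Y)$ such that $\psi_\gamma=t^{c(\gamma)}f$, and such that all other weights in the support of $\psi$ have smaller height than $\gamma$.
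\end{lemma}
\begin{proof}
Conjugation by a lift to $G$ of an element of $\fS_n$ preserves $T$, $H$, the positive roots of $H$, the height and $\widetilde Y$. So we may assume that $\gamma=\omega_k$. It suffices to treat $f$ in a fixed finite basis.

By Lemma \ref{lem_Weyl} and its version for right modules, $f$ is the restriction of some $\tilde f\in(M^G_\gamma)^\vee$. Choose $\phi\in\cO(JG)$ with $\phi_\gamma=\tilde f$ as in Lemma \ref{lem_PW}. Let $V$ be the span of the left and right translates of $\phi$. It is finite-dimensional and independent of $\lambda$. For $\phi'\in V$ we have
\[
\phi'[t^{-\lambda}]=\phi'\big((t+u)^{-\lambda}\big)=\sum_{\mu\le\gamma}t^{-\langle\lambda,\mu\rangle}\,\phi'_\mu\big((1+u/t)^{-\lambda},1\big).
\]
The last factor is a polynomial in $t^{-1}$, whose degree is bounded by a constant $c_0$ depending only on $V$. For $\mu=\gamma$ it is constant, because $\phi'_\gamma\in(M^G_\gamma)^\vee$. For $\mu<\gamma$ the hypothesis gives $\langle\lambda,\gamma-\mu\rangle\ge c_0$. Therefore $t^{c(\gamma)}\phi'[t^{-\lambda}]\in\C[t]$.

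For $g,g'\in G(\C[[t]])$, the series $\phi[gt^{-\lambda}g']$ is a $\C[[t]]$-linear combination of the $\phi'[t^{-\lambda}]$. So the polar coefficients of $t^{c(\gamma)}\phi[\,\cdot\,]$, which are functions on $\widetilde X$, vanish at all $\C$-points of the open double coset. Since $\widetilde X$ is an $L^+G$-torsor over the variety $X^\lambda$, they vanish identically. Thus $t^{c(\gamma)}\phi$ is regular on $\widetilde X$, and its restriction to $JH$ is regular on $\widetilde Y$. The same then holds for
\[
\psi(h)=\frac{t^{c(\gamma)}}{|Z|}\sum_{\zeta\in Z}\gamma(\zeta)^{-1}\phi(\zeta h)\qquad(h\in JH).
\]
As $Z$ is the center of $H$, we have $\psi_\gamma=t^{c(\gamma)}f$, and $\psi_\mu=0$ unless $\mu-\gamma$ is in the root lattice of $H$. Lemma \ref{lem_roots}, applied to the support of $\phi$, finishes the proof.
\end{proof}

\subsection{Regular functions on the torus}
Write $e^\gamma\in\cO(T)$ for the character $\gamma$. Let $\cC\subset\cD_T$ be the $\C[t]$-algebra generated by the elements $y_\gamma=t^{c(\gamma)}e^\gamma$, for $\gamma\in\Gamma$, and their derivatives. We map $L^+T\times\Phi^\lambda$ to $LT$ by $(b,a)\mapsto b\tau(a)$.

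\begin{lemma}\label{lem_torus}
An element of $\cC[t^{-1}]$ which is regular on $L^+T\times\Phi^\lambda$ lies in $\cC$.
\end{lemma}
\begin{proof}
Write $d_k=d_k(\lambda)$. For $x\in\cQ^\lambda(R)$, put $x_{\varpi_S}=x_S/t^{d_{|S|}}$, and $x_{\varpi_j}=x_j$ for $j>n$. In this way $\cQ^\lambda$ becomes the scheme of families of power series $(x_\gamma)_{\gamma\in\Gamma}$ satisfying
\[
\prod_{i\in S}x_{\varpi_i}=t^{d_{|S|}}x_{\varpi_S}.
\]
The $y_\gamma$ satisfy these equations. The Taylor map $y\mapsto\sum_k(\partial^ky\bmod t)\,t^k/k!$ is a $\C[t]$-algebra homomorphism from $\cC$ to $(\cC/t\cC)[[t]]$. So the images of the $y_\gamma$ define a homomorphism $\cO(\cQ^\lambda)\to\cC/t\cC$, which is surjective.

Put $b_j=\varpi_j(b)$. The definition of $\tau$ gives $y_\gamma[b\tau(a)]=(ba)_\gamma$, with $ba$ as in Lemma \ref{lem_dense}. Hence all elements of $\cC$ are regular on $L^+T\times\Phi^\lambda$, and evaluation at $t=0$ gives the second arrow in
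\[
\cO(\cQ^\lambda)\twoheadrightarrow\cC/t\cC\longrightarrow\cO(L^+T\times\Phi^\lambda).
\]
The composite is injective by Lemma \ref{lem_dense}, so the second arrow is injective. If $\phi$ is regular and $t^k\phi\in\cC$ with $k\ge1$, then $t^k\phi$ maps to zero, and so $t^{k-1}\phi\in\cC$. The lemma follows by induction on $k$.
\end{proof}

\subsection{Generation of leading terms}
In this subsection all Weyl modules are those of $H$.

\begin{lemma}\label{lem_generation}
Let $\nu$ be a dominant weight of $H$. Then $A_\nu^\vee\subset\cC[t^{-1}]$. Moreover, let $f\in\M_\nu^\vee[t^{\pm1}]$ be such that the function $b\mapsto f(gb,g')$ on $JT$ lies in $\cC$ for all $g,g'\in JH(\C)$. Then $f$ is a $\C[t]$-linear combination of products
\begin{equation}\label{eq_products}
\prod_{j=1}^N\partial^{k_j}\big(t^{c(\gamma_j)}f_j\big),\qquad\gamma_j\in\Gamma,\quad\sum_j\gamma_j=\nu,\quad f_j\in M_{\gamma_j}^\vee .
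\end{equation}
\end{lemma}
\begin{proof}
Fix a decomposition $\nu=\gamma_1+\dots+\gamma_N$ with $\gamma_j\in\Gamma$. Put $P=\C[z_1,\dots,z_N]$ and $M=\bigotimes_jM_{\gamma_j}$. Let $\fh[u]$ act on $M\otimes P$ from both sides, with $y\otimes p(u)$ acting on the $j$-th factor as $y\otimes p(u+z_j)$. The tensor product of the generators satisfies the defining relations of $\M_\nu$. We obtain a ring homomorphism $\jmath:A_\nu\to P$, given by $h\otimes u^s\mapsto\sum_j\gamma_j(h)z_j^s$, and a graded $P$-linear map
\[
\M_\nu\otimes_{A_\nu}P\longrightarrow M\otimes P .
\]
By (W1), both sides are free over $P$ of the same rank. At a point where the $z_j$ are distinct, the map is surjective by the Chinese remainder theorem. Hence it is injective, and its graded dual is a surjection
\begin{equation}\label{eq_surj}
M^\vee\otimes P^\vee\twoheadrightarrow\Hom_{A_\nu}(\M_\nu,P^\vee).
\end{equation}

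The space $P^\vee$ has the basis $\delta_{\underline k}=\partial_{z_1}^{k_1}\cdots\partial_{z_N}^{k_N}|_{z=0}$. An element $b\in JT$ acts on the tensor product of the generators by $\prod_j\gamma_j(b(z_j))$. Therefore $\jmath^\vee(\delta_{\underline k})=\prod_j\partial^{k_j}e^{\gamma_j}$. If all $\gamma_j$ are fundamental weights of $H$, then $\jmath^\vee$ is onto by (W2). This proves the first assertion.

Let $\pi:P^\vee[t]\to A_\nu^\vee[t]$ be multiplication by $\prod_j(t+z_j)^{c(\gamma_j)}$ followed by $\jmath^\vee$. It is $A_\nu[t]$-linear, and the Leibniz rule gives $\pi(\delta_{\underline k})=\prod_j\partial^{k_j}y_{\gamma_j}$. In the same way, the composite
\[
M^\vee\otimes P^\vee[t]\twoheadrightarrow\Hom_{A_\nu}(\M_\nu,P^\vee[t])\xrightarrow{\ \pi_*\ }\Hom_{A_\nu}(\M_\nu,A_\nu^\vee[t])=\M_\nu^\vee[t]
\]
of \eqref{eq_surj} with $\pi_*$ sends $f_1\otimes\dots\otimes f_N\otimes\delta_{\underline k}$ to the product \eqref{eq_products}.

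Now let the decomposition of $\nu$ vary. The images of the maps $\pi$ add up to the weight $\nu$ part $\cC_\nu$ of $\cC$. Since $\M_\nu$ is free of finite rank over $A_\nu$, the images of the maps $\pi_*$ add up to $\Hom_{A_\nu}(\M_\nu,\cC_\nu)$. So this module is spanned over $\C[t]$ by the products \eqref{eq_products}.

Finally, regard $f$ as an $A_\nu$-linear map $\M_\nu\to A_\nu^\vee[t^{\pm1}]$. As $\M_\nu$ is generated by $w\otimes w^o$, the image of this map is spanned by the functions $b\mapsto f(gb,g')$. So the hypothesis says that $f\in\Hom_{A_\nu}(\M_\nu,\cC_\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_large}]
Take $c_0$ from Lemma \ref{lem_lift}. We have $\cD_H(\widetilde Y)\subset\cD_H(\widetilde Y_\circ)$, and by Lemma \ref{lem_diff}(1) it suffices to prove equality. Let $0\ne\phi\in\cD_H(\widetilde Y_\circ)$. We use induction on the greatest height $h$ of a weight in the support of $\phi$. The weights of height $h$ in the support are maximal, hence dominant for $H$, and so $h\in\frac12\mathbb{Z}_{\ge0}$.

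Let $\nu$ be such a weight. By \eqref{eq_leading}, $\phi_\nu\in\M_\nu^\vee[t^{\pm1}]$. Fix $g,g'\in JH(\C)$. The function $b\mapsto\phi_\nu(gb,g')$ on $JT$ is a linear combination of the functions $b\mapsto\phi(gbsg')$ with $s\in T(\C)$. These are regular on $L^+T\times\Phi^\lambda$ by Lemma \ref{lem_diff}(2), since this scheme maps into $\widetilde Y_\circ$. The function also lies in $A_\nu^\vee[t^{\pm1}]\subset\cC[t^{-1}]$. By Lemma \ref{lem_torus}, it lies in $\cC$.

By Lemma \ref{lem_generation}, $\phi_\nu$ is a $\C[t]$-linear combination of products \eqref{eq_products}. In this combination, replace each $t^{c(\gamma_j)}f_j$ by the element of $\cD_H(\widetilde Y)$ that Lemma \ref{lem_lift} provides. We obtain $\psi^{(\nu)}\in\cD_H(\widetilde Y)$. By \eqref{eq_mult} we have $\psi^{(\nu)}_\nu=\phi_\nu$, and all other weights in the support of $\psi^{(\nu)}$ have height less than $h$. Thus $\phi-\sum_\nu\psi^{(\nu)}$ lies in $\cD_H(\widetilde Y_\circ)$ and is supported in heights less than $h$. It lies in $\cD_H(\widetilde Y)$ by induction, and hence so does $\phi$.
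\end{proof}

\section{The duality theorem}\label{sect_duality}

From now on $G$ is again of adjoint type.

\subsection{The scheme $Y^\lambda$ for all $\lambda$}
Let $\lambda$ and $\kappa$ be dominant coweights. Let $\cX\to\A^1$ be the restriction of $\cX^{(\lambda,\kappa)}$ to the line $z_1=0$. Its special fiber is $X^{\lambda+\kappa}$, and over $\mathbb{G}_m$ it is $X^\lambda\times X^\kappa\times\mathbb{G}_m$. Let $\cY'\subset\cY''$ be the closures in $\cX$ of
\[
Y_\circ^\lambda\times Y_\circ^\kappa\times\mathbb{G}_m\ \subset\ Y^\lambda\times Y^\kappa\times\mathbb{G}_m .
\]
Both are flat and projective over $\A^1$.

\begin{lemma}\label{lem_chain}
The special fibers satisfy $Y_\circ^{\lambda+\kappa}\subset\cY'_0\subset\cY''_0\subset Y^{\lambda+\kappa}$.
\end{lemma}
\begin{proof}
The last inclusion holds because $\cY''\subset\cX^Z$. The restriction of $\Phi^{(\lambda,\kappa)}$ to the line is flat, and over $\mathbb{G}_m$ the map $\tau$ sends it into $\cY'$. So $\tau$ sends $\Phi^{\lambda+\kappa}$ into $\cY'_0$. The group $H(\C[t])$ acts on $\cX$ and preserves $\cY'$. It surjects onto every $H(\C[t]/t^m)$, so $\cY'_0$ is $L^+H$-stable. This gives the first inclusion.
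\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
Given $\lambda$, choose a dominant $\kappa$ such that Proposition \ref{prop_large} applies to $\lambda+\kappa$. By Lemma \ref{lem_chain}, $\cY'_0=\cY''_0$. By flatness, the general fibers $Y_\circ^\lambda\times Y_\circ^\kappa\subset Y^\lambda\times Y^\kappa$ have the same Hilbert polynomial. So they are equal, and $Y_\circ^\lambda=Y^\lambda$.
\end{proof}

\begin{corollary}\label{cor_flat}
For every tuple $\ula$, the scheme $(\cX^{\ula})^Z$ is flat over $\A^N$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm_structure} and Lemma \ref{lem_chain}, we have $\cY''_0=Y^{\lambda+\kappa}$ for all $\lambda$ and $\kappa$. So the Hilbert polynomial of $Y^{\lambda+\kappa}$ is the product of those of $Y^\lambda$ and $Y^\kappa$. Hence the fibers $\prod_xY^{\lambda(x)}$ of $(\cX^{\ula})^Z$ all have the same Hilbert polynomial.
\end{proof}

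\subsection{The duality isomorphism}

\begin{proof}[Proof of Theorem \ref{thm_duality}]
We have $(X^\lambda)^T=(Y^\lambda)^T$, and surjectivity follows from Theorem \ref{thm_Zhu}. For injectivity we cover $Y^\lambda$ by infinitesimal families of Schubert varieties of $H$.

Step 1. Let $\Spec R$ be a connected component of $\Phi^\lambda$, with universal point $a$. By \eqref{eq_beta}, each $\beta_j(\tau(a))^{-1}$ is a monic polynomial, congruent to a power of $t$ modulo the maximal ideal. Replace $R$ by a finite flat local extension over which these polynomials split. In the adjoint group $H_{\mathrm{ad}}$ we then have
\[
\tau(a)=\prod_i(t-\zeta_i)^{-\nu_i},
\]
where the $\zeta_i\in R$ are nilpotent and the $\nu_i$ are fundamental coweights of $H$. Let $\cX_R$ be the pullback of $\cX_{H_{\mathrm{ad}}}^{\underline\nu}$ along $(\zeta_i)$. It is flat over $R$, with closed fiber $X_H^\nu$, where $\nu=\sum_i\nu_i$. The $\zeta_i$ are nilpotent, and $\Gr_H$ is a union of components of $\Gr_{H_{\mathrm{ad}}}$. So $\cX_R$ is a closed $L^+H$-stable subscheme of $\Gr_H\times\Spec R$ containing the section $\tau(a)$. Let $p_R:\cX_R\to\Gr_H$ be the projection.

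Step 2. The group $L^+H$ acts on $\cX_R$ through a quotient $H'$ of finite type. The orbit map $H'\times\Spec R\to\cX_R$ of the section $\tau(a)$ is a map of flat $R$-schemes. On the closed fiber it is flat, with image the open orbit, so it is flat. The only associated point of $\cX_R$ is its generic point. Hence the orbit map is schematically dominant. By Theorem \ref{thm_structure}, the maps $p_R$ factor through $Y^\lambda$, and their disjoint union over the components of $\Phi^\lambda$ has image $Y^\lambda$. So a section $s\in H^0(Y^\lambda,\cL)$ is zero as soon as all $p_R^*s$ are zero.

Step 3. The simple factors of $H$ are of type $A$ or $D$. By Theorem \ref{thm_Zhu} and Section \ref{sect_BD}, the fibers of the finite scheme $(\cX^{\underline\nu}_{H_{\mathrm{ad}}})^T$ over its base have constant length. So it is flat, and $(\cX_R)^T$ is flat over $R$. The ideal sheaf $\mathcal I$ of $(\cX_R)^T$ in $\cX_R$ is therefore flat over $R$, and it restricts to the ideal sheaf $I$ of $(X_H^\nu)^T$ on the closed fiber. A composition series of $R$ exhibits $\mathcal I\otimes p_R^*\cL$ as an iterated extension of copies of $I\otimes\cL$. By Theorem \ref{thm_Zhu}, $H^0(X^\nu_H,I\otimes\cL)=0$. Hence $H^0(\cX_R,\mathcal I\otimes p_R^*\cL)=0$.

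Now let $s$ vanish on $(Y^\lambda)^T$. As $p_R$ is $T$-equivariant, $p_R^*s$ vanishes on $(\cX_R)^T$. It is zero by Step 3, and so $s=0$ by Step 2.
\end{proof}

\subsection{Application: the length of the fixed point subscheme}

\begin{proof}[Proof of Theorem \ref{thm_product}(1) and (2)]
Let $\cX\to\A^1$ be the family attached above to $\lambda$ and $\kappa$, with coordinate $z$ on $\A^1$, and put $\cY=\cX^Z$. By Corollary \ref{cor_flat}, $V=H^0(\cY,\cL)$ is a free $\C[z]$-module of finite rank, and $V/zV$ embeds in $H^0(Y^{\lambda+\kappa},\cL)$. Consider the restrictions
\[
H^0(\cX,\cL)\to H^0(X^{\lambda+\kappa},\cL)\to H^0(Y^{\lambda+\kappa},\cL).
\]
The first is onto by the vanishing of higher cohomology. The second is onto by Theorems \ref{thm_Zhu} and \ref{thm_duality}. The composite factors through $V$, so $V/zV=H^0(Y^{\lambda+\kappa},\cL)$.

The general fiber of $V$ is $H^0(Y^\lambda,\cL)\otimes H^0(Y^\kappa,\cL)$. Since $\fh$ is semisimple, all fibers of $V$ are isomorphic as $\fh$-modules. By Theorem \ref{thm_duality},
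\[
E(\lambda+\kappa)\simeq E(\lambda)\otimes E(\kappa).
\]
The algebra $\ft$ acts on $\cL^\vee$ by $\iota(\mu)$ along the whole component of $(X^\lambda)^T$ at $e_\mu$, and $\iota$ is injective. This proves (2). It follows that the fibers $\prod_x(X^{\lambda(x)})^T$ of $(\cX^{\ula})^T$ have constant length. Together with Corollary \ref{cor_flat}, this proves (1).
\end{proof}

It remains to compute the fundamental modules. Let $D_H(\nu)=H^0(X_H^\nu,\cL)^\vee$ be the level one Demazure module of $H$. For fixed $k<n$ and $S\subset[n]$ with $|S|\le k$, put
\[
\nu_S=\check\omega_k-\sum_{j\le k}\check\beta_j+\sum_{j\in S}\check\beta_j .
\]
The coweight $\nu_\emptyset$ is $\fS_n$-invariant, so $\fS_n\check\omega_k=\{\nu_S\mid |S|=k\}$.

\begin{proposition}\label{prop_fund}
If $k\ge n$, then $Y^{\check\omega_k}=X_H^{\check\omega_k}$ and $E(\check\omega_k)=D_H(\check\omega_k)$. If $k<n$, then $Y^{\check\omega_k}$ is the reduced union of the $X_H^{\nu_S}$ with $|S|=k$, and
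\[
\ch E(\check\omega_k)=\sum_{|S|\le k}(-1)^{k-|S|}\binom{n-|S|-1}{k-|S|}\ch D_H(\nu_S).
\]
\end{proposition}
\begin{proof}
The description of $Y^{\check\omega_k}$ follows from Theorem \ref{thm_structure} and Lemma \ref{lem_Phi}. By \cite[Proposition 5.4]{KMW} we have $X_H^{\nu_S}\cap X_H^{\nu_{S'}}=X_H^{\nu_{S\cap S'}}$. By the compatible Frobenius splitting of Schubert varieties \cite{Ma}, intersections of unions of Schubert varieties are reduced, and $\cL$ has no higher cohomology on them. So the character of $H^0(Y^{\check\omega_k},\cL)^\vee$ is given by inclusion and exclusion. The coefficient of $\ch D_H(\nu_S)$ is $\sum_{i=0}^{k-|S|}(-1)^i\binom{n-|S|}{i}$, which is the stated number. Now apply Theorem \ref{thm_duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_product}(3)]
We have $\check\omega_k=r(\check\varpi_1+\dots+\check\varpi_k)$ for $k<n$, $\check\omega_n=\check\varpi_1+\dots+\check\varpi_n$, and $\check\omega_k=\check\varpi_k$ for $k>n$. By \cite{FL1}, $\dim D_H(\nu)$ is multiplicative in $\nu$, and the fundamental modules are as follows. At a minuscule node one gets the minuscule representation. At the Bourbaki node $i\le\ell-2$ of $D_\ell$ one gets $\bigoplus_{j\ge0}\wedge^{i-2j}\C^{2\ell}$. We now list the results in the Bourbaki labelling of $G$.

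In type $B_\ell$, the nodes $i\le\ell-2$ are immediate. The last two give $4^{\ell-1}$ and $2\cdot4^{\ell-1}-\sum_j\binom{2\ell}{\ell-2-2j}$. These equal $\sum_j\binom{2\ell}{i-2j}$ for $i=\ell-1$ and $i=\ell$.

In type $C_\ell$, the last node gives $2^\ell$. For $i<\ell$ we have $\dim D_H(\nu_S)=(1+3)^{|S|}$, so inclusion and exclusion gives $\sum_{|S|\le i}3^{|S|}$.

In type $F_4$ we get $29$, then $8^3=512$, then $3\cdot8^4-3\cdot8^2\cdot29+29^2=7561$, and $3\cdot8^2-2\cdot29=134$. In type $G_2$ we get $2\cdot3^3-3^2=45$ and $3^2=9$.
\end{proof}

\begin{corollary}\label{cor_reduced}
Let $\lambda=\sum_im_i\check\omega_i$. Then $X^\lambda\cap\Gr_H$ is reduced if and only if $m_1+\dots+m_{n-1}\le1$.
\end{corollary}
\begin{proof}
The scheme $\Phi^\lambda$ depends only on $m_1,\dots,m_{n-1}$. If their sum is at most $1$, it is reduced by Lemma \ref{lem_Phi}. Then $Y^\lambda$ is reduced by Theorem \ref{thm_structure}.

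Otherwise $\lambda-\check\omega_i-\check\omega_j$ is dominant for some $i\le j<n$. Put $\check\alpha=\check\alpha_i+\dots+\check\alpha_j$ and $\mu=\lambda-\check\alpha$. We have $\check\omega_i-\check\alpha\in\fS_n\check\omega_i$ and $\check\omega_j-\check\alpha\in\fS_n\check\omega_j$. So $(Y^\lambda)^T$ has length at least $2$ at $e_\mu$, by Theorem \ref{thm_product}(2).

The weight $\rho_H=\sum_p\varpi_p=\sum_{k\ge n}\omega_k$ is dominant for $G$, and $\langle\mu,\rho_H\rangle=\langle\lambda,\rho_H\rangle$. Hence the $L^+H$-orbit of $e_\mu$ has the largest dimension among the orbits in $Y^\lambda$, and it is open. If $Y^\lambda$ were reduced, it would be smooth at $e_\mu$. Then $(Y^\lambda)^T$ would be smooth there, a contradiction.
\end{proof}

For example, take $G$ of type $C_2$ and $\lambda=2\check\omega_1$. The spaces of sections of $\cL$ on $X^\lambda$, on $Y^\lambda$ and on the reduced scheme of $Y^\lambda$ have dimensions $121$, $49$ and $40$. So the nilpotents of $Y^\lambda$ are needed in Theorem \ref{thm_duality}.

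\begin{remark}\label{rmk_optimal}
Let $T'\subset T$ be a closed subgroup. If no short root is trivial on $T'$, then $(X^\lambda)^{T'}\subset Y^\lambda$ by Lemma \ref{lem_fixed}. Suppose that a short root $\alpha$ is trivial on $T'$, and let $\lambda$ be the coroot of the highest root. A neighborhood of $e_0$ in $X^\lambda$ is the closure of the minimal nilpotent orbit, whose tangent space at the origin is $\fg$. The sections of $\cL$ are the affine linear functions on $\fg$. The coordinate along $\fg_\alpha$ is nonzero on $(X^\lambda)^{T'}$. It vanishes on $(X^\lambda)^T$, where only long roots and $0$ occur as weights. So the duality fails for $(X^\lambda)^{T'}$.
\end{remark}

\begin{remark}\label{rmk_unitary}
The analogue of Theorem \ref{thm_product}(1) is false for the absolutely special parahoric group of type $A_2^{(2)}$, which consists of the $g\in \mathrm{SL}_3(\C[[t]])$ with $g(t)g(-t)^{\mathsf T}=1$. The global Schubert variety of a minuscule coweight has general fiber $\mathbb{P}^2$. The maximal torus of $\mathrm{SO}_3$ has three reduced fixed points there. The special fiber also has three fixed points. It contains the cone of symmetric matrices $x$ with $x^2=0$, embedded by $x\mapsto1+xt^{-1}$. The tangent space of this cone at its vertex is the five-dimensional representation of $\mathrm{SO}_3$, which has a nonzero vector of weight zero. So the fixed point subscheme of the special fiber has length at least $4$.
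\end{remark}

\end{document}
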